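\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\uu}{\mathcal U}
\newcommand{\cg}{\mathcal G}
\newcommand{\ca}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\title{State spaces of $JB^*$-triples without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A structure theorem is proved for complex Banach spaces whose faces admit measuring projections and a spectral theorem. No isometries are assumed. Under the joint Peirce rule and a continuity condition, which is automatic in most cases, such a space is the sum of the predual of a $JBW^*$-triple and a space whose faces are simplices. An irreducible one is either strictly convex or the predual of a factor. This gives a characterization of the dual ball of a $JB^*$-triple in which facial symmetry is a conclusion rather than an axiom. The proof begins with a theorem of Vidav--Palmer type in which no product is given.
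\end{abstract}

\tableofcontents

\begin{center}{\bf Introduction}\end{center}

In the approach of Alfsen and Shultz to quantum mechanical state spaces, a measurement is a pair of projections attached to a face, and an observable is an affine function with a spectral resolution by faces \cite{AS76}. These notions do not single out Jordan algebras, since every smooth strictly convex body possesses them. Each characterization of Jordan structure known to us therefore adds an axiom which supplies either Euclidean geometry or a stock of transformations. Examples are the Hilbert ball property \cite{AS78}, ellipticity \cite{IS}, transitivity on frames \cite{BH}, and the existence of a gauge-reversing map \cite{RT}.

The corresponding problem for $JB^*$-triples, that is, for bounded symmetric domains, was formulated by Friedman and Russo \cite{FR86,FR89}. Their basic axiom, \emph{facial symmetry}, attaches an isometric involution to every norm exposed face of the unit ball. They classified the atomic facially symmetric spaces which satisfy three pure state properties and a joint Peirce rule JP \cite{FR93}. Neal and Russo \cite{NR} added Jordan decomposition, $L$-embeddedness and a spectral axiom, and characterized the duals of all $JB^*$-triples. Their proof passes through the atomic part, so it does not apply to preduals without extreme points. Recent work on these spaces, such as \cite{KIA}, continues to start from the symmetries.

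We show that in a complex Banach space the symmetries need not be assumed: outside rank one, the spectral theorem creates them. We call a space \emph{spectral} (Definitions \ref{def:proj} and \ref{def:spec}) if every norm exposed face has neutral measuring projections, these projections obey JP and a continuity condition CP, and the spectral theorem holds on every such face. The following are our main results. In the first, $H(u)$ is the set of elements whose numerical range with respect to $u$ is real.

\medskip\noindent{\bf Theorem \ref{VP}.} {\it A complex Banach space $X$ is isometric to a unital $JB^*$-algebra if and only if it contains a non-empty set $\uu$ of unit vectors such that, for every $u\in\uu$, $X=H(u)+iH(u)$ and each element of a dense subset of $H(u)$ lies in an isometric copy of some $C(\Omega)$ whose unit is $u$ and whose unimodular functions belong to $\uu$.}

\medskip\noindent{\bf Theorem \ref{main}.} {\it A spectral space is a sum $Z_J\oplus^{\ell^1}Z_{ab}$, where $Z_J$ is the predual of a $JBW^*$-triple and every norm exposed face of the ball of $Z_{ab}$ is a simplex. The irreducible spectral spaces are exactly the preduals of $JBW^*$-triple factors and the smooth strictly convex spaces.}

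\medskip\noindent{\bf Theorem \ref{dual}.} {\it A complex Banach space $X$ is isometric to a $JB^*$-triple if and only if $X^*$ is spectral, $X$ admits cubes, and every strictly convex $L$-summand of $X^*$ is a Hilbert space.}

\medskip
Theorem \ref{main} assumes neither a predual nor any extreme points, and so it covers the continuous types. On $Z_J$ it yields facial symmetry, the pure state properties and $L$-embeddedness. The condition of admitting cubes in Theorem \ref{dual} is a consequence of the spectral axiom of \cite{NR}. Two of our hypotheses do not appear there: CP, and the spectral theorem on faces, which replaces Jordan decomposition. In finite dimensions both are automatic (Corollary \ref{fd}), and CP is also automatic whenever there is no part of rank two (Proposition \ref{auto}). We do not know whether JP, or CP in the remaining case, can be omitted.

Theorem \ref{VP} should be compared with the non-associative Vidav--Palmer theorem of Rodr\'{\i}guez Palacios (see \cite{CR}), where a contractive product is given in advance. Here the product is read off from the curvature of $\uu$. It makes every Peirce 2-space of a spectral space a $JBW^*$-algebra. These algebras are then joined together by an analytic continuation argument, which produces the vector fields of Kaup and Upmeier \cite{KU}.

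Section \ref{s1} contains the axioms and the background on triples. Theorem \ref{VP} and the Jordan structure of the faces occupy Section \ref{s2}. The structure theorem is proved in Section \ref{s3}, and Section \ref{s4} contains the applications.

\section{Preliminaries}\label{s1}

Throughout, $Z$ is a complex Banach space and $U=Z^*$. We write $B_X$ for the closed unit ball of $X$, and use the same letter for a projection on $Z$ and its adjoint. The letter $K$ denotes absolute constants, which may change from line to line.

\subsection{Facially projective spaces}

Elements $f,g\in Z$ are \emph{orthogonal} if $\|f\pm g\|=\|f\|+\|g\|$. The set of elements orthogonal to all of $F$ is $F^\perp$. For $x\in B_U$ let $F_x=\{f\in B_Z:f(x)=1\}$. The non-empty sets $F_x$ are the \emph{norm exposed faces}.

\begin{definition}\label{def:proj}
$Z$ is \emph{facially projective} if to each norm exposed face $F$ are assigned projections $P_2=P_2(F)$ and $P_0=P_0(F)$ on $Z$, with ranges $\overline{\rm sp}\,F$ and $F^\perp$ and unchanged when $F$ is multiplied by a unimodular scalar, such that
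\begin{description}
\item[(P1)] $\|P_2f\|+\|P_0f\|\le\|f\|$ for all $f\in Z$;
\item[(P2)] for $j=0,2$, $\|P_jf\|=\|f\|$ implies $P_jf=f$;
\item[(P3)] if $x\in B_U$ and $F\subset F_x$, then $P_1x=0$, where $P_1=I-P_2-P_0$.
\end{description}
\end{definition}

By (P1), $P_2P_0=P_0P_2=0$, and the ranges of $P_2$ and $P_0$ are orthogonal. Conditions (P1)--(P3) hold in a neutral strongly facially symmetric space \cite{FR89}. What we have discarded is the requirement that $S_F=P_2-P_1+P_0$ be an isometry.

Let $Z$ be facially projective. For $x\in B_U$ put $\tau(x)=P_2(F_x)x$, with $\tau(x)=0$ if $F_x$ is empty. This element depends only on $F_x$, and $F_{\tau(x)}=F_x$ by (P2). The elements $v=\tau(x)$ are called \emph{tripotents}. We write $P_j(v)$, $S_v$, $Z_j(v)=P_j(v)Z$ and $U_j(v)=P_j(v)U$, with $P_0(0)=I$. We write $u\le v$ if $F_u\subset F_v$, and $u\perp v$ if $u\in U_0(v)$. A tripotent $v$ is \emph{complete} if $P_0(v)=0$. The next lemma is familiar in the symmetric case \cite{FR89}.

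\begin{lemma}\label{basic}
Let $e,u,v$ be tripotents.
\begin{description}
\item[(a)] $\|a+b\|=\max(\|a\|,\|b\|)$ for $a\in U_2(v)$, $b\in U_0(v)$, and $\{x\in B_U:F_v\subset F_x\}=v+B_{U_0(v)}$. Hence $\|v\pm y\|\le1$ if and only if $y\in B_{U_0(v)}$, and the relation $\perp$ is symmetric.
\item[(b)] If $u\perp v$, then $u+v$ is a tripotent dominating $u$ and $v$. If $e\le v$, then $v-e$ is a tripotent orthogonal to $e$, and $P_0(e)$ maps $F_v$ into the cone generated by $F_{v-e}$.
\item[(c)] For $f\in Z$ there is a least tripotent $s(f)$ at which $f$ takes the value $\|f\|$. If $f\in Z_0(e)$, then $s(f)\perp e$.
\item[(d)] Every tripotent is dominated by a complete one.
\end{description}
\end{lemma}
\begin{proof}
Part (a) follows from (P3) and the dual form of (P1), once one notes that $\|v\pm y\|\le1$ forces $y$ to vanish on $F_v$. Applying it to $x\pm e$ gives
\begin{equation}\label{her}
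x\in B_{U_0(e)},\ F_u\subset F_x\quad\Longrightarrow\quad u\perp e.
\end{equation}

(b) Let $w=\tau(u+v)$, so that $u,v\le w$ and $u+v-w\in U_0(w)$. Each of $u,v,w$ vanishes on $Z_0(w)\subset Z_0(u)\cap Z_0(v)$, so $u+v=w$.

If $e\le v$, write $v=e+y$ and $y=e'+z$ with $e'=\tau(y)$. By (\ref{her}), $e'\perp e$. Then $\|e+e'\pm z\|\le1$, so $F_{e+e'}\subset F_v$. For $f\in F_v$, (P1) forces $(P_2(e)f)(e)=\|P_2(e)f\|$ and $(P_0(e)f)(y)=\|P_0(e)f\|$. So $P_0(e)f$ is in the cone generated by $F_{e'}$, and $f(e+e')=1$. Thus $v=e+e'$.

(c) The tripotents $u$ with $f(u)=\|f\|$ form a decreasing net, since $F_u\cap F_{u'}=F_{(u+u')/2}$. Let $x$ be a weak$^*$ cluster point. Since $\|2u'-u\|\le1$ when $u'\le u$, we have $\|2x-u\|\le1$, and so $F_x\subset F_u$, for every $u$ in the net. Take $s(f)=\tau(x)$. The last assertion follows from (\ref{her}).

(d) If $x$ is a weak$^*$ cluster point of a chain, $\tau(x)$ is an upper bound for it. A maximal tripotent is complete by (b) and (c).
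\end{proof}

An element is \emph{$v$-simple} if it has the form $\sum_1^nt_je_j$, where the $e_j$ are mutually orthogonal non-zero tripotents with sum $v$. It is \emph{real} if the $t_j$ are real.

\begin{definition}\label{def:spec}
A facially projective space is \emph{spectral} if it satisfies the following.
\begin{description}
\item[JP] $S_uS_v=S_{u+v}$ whenever $u\perp v$.
\item[SP] For each tripotent $v$ and each $x\in U$, the function $f\mapsto\re f(x)$ is a uniform limit on $F_v$ of real $v$-simple elements.
\item[CP] If $e,e_n,v_n$ are tripotents with $e\le v_n$, $e_n\in U_2(v_n)$ and $\|e_n-e\|\to0$, then $\|P_0(e_n)-P_0(e)\|\to0$.
\end{description}
\end{definition}

Property JP is that of \cite{FR93,NR}, and CP is weaker than norm continuity of $e\mapsto P_0(e)$. The predual of a $JBW^*$-triple is spectral, with the usual tripotents and Peirce projections \cite{FR85,Pac}. So is any smooth strictly convex space, where faces are points and $P_0(F)=0$.

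\begin{lemma}\label{joint}
Assume JP and SP.
\begin{description}
\item[(a)] Let $A(v)$ be the set of elements of $U_2(v)$ which are real on $F_v$. Then $U_2(v)=A(v)+iA(v)$, and the real $v$-simple elements are norm dense in $A(v)$.
\item[(b)] If $u\perp v$, then the projections $P_j(u)$, $P_l(v)$ commute, $P_2(u)P_0(v)=P_2(u)$, and
\begin{align*}
P_2(u+v)&=P_2(u)+P_2(v)+P_1(u)P_1(v),\\
P_1(u+v)&=P_1(u)P_0(v)+P_0(u)P_1(v),\qquad P_0(u+v)=P_0(u)P_0(v).
\end{align*}
\end{description}
\end{lemma}
\begin{proof}
(a) If $e\le v$, then $S_v=S_eS_{v-e}$ fixes $e$, and $e$ vanishes on $Z_0(v)$. So $e\in U_2(v)$. The norm of a $v$-simple element is $\max|t_j|$, which is its supremum norm on $F_v$. By SP and weak$^*$ compactness, for each $x$ there is $a\in U_2(v)$ which equals $\re x$ on $F_v$ and has norm $\sup_{F_v}|\re x|$. Since $F_v$ separates the points of $U_2(v)$, (a) follows.

(b) By (P2), $Z_2(u)\subset Z_0(v)$. By (a) and (\ref{her}), $U_2(u)\subset U_0(v)$. Hence $P_2(u)P_0(v)=P_0(v)P_2(u)=P_2(u)$, and likewise with $u$ and $v$ interchanged. By JP, $P_1(u)$ commutes with $P_1(v)$. So all the projections commute, and JP gives the formula for $P_1(u+v)$. Finally, $Z_0(u+v)\subset Z_0(u)\cap Z_0(v)$, while $U_0(u)\cap U_0(v)\subset U_0(u+v)$ by Lemma \ref{basic}(a). This gives the formula for $P_0(u+v)$, and the remaining one follows.
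\end{proof}

\subsection{$JB^*$-triples and complete vector fields}

Our references for Jordan theory are \cite{CR,HOS,Kaup}. In a $JB^*$-triple $J$ we write $D(a,b)x=\{a,b,x\}$, and we use $\|\{a,b,x\}\|\le\|a\|\|b\|\|x\|$. An element with $\{e,e,e\}=e$ is called an \emph{algebraic tripotent}. Its Peirce projections are $\Pi_j(e)$, with ranges $J_j(e)$. If $w$ is a unitary, $J=J_2(w)$ is a $JB^*$-algebra with unit $w$, the \emph{isotope} at $w$, and $\re_w$ denotes the real part there. Automorphisms are triple automorphisms. We need the following facts.

\begin{description}
\item[(T1)] \cite{FR85} Let $J$ be a $JBW^*$-triple. A normal functional $f$ has a support $s$, and any $x\in B_J$ with $f(x)=\|f\|$ lies in $s+J_0(s)$. Hence $f\{x,a,x\}=\overline{f(a)}$ when $\|f\|=\|x\|=f(x)=1$. Every $x\in B_J$ lies in $s+J_0(s)$ for an algebraic tripotent $s$ with $F_s=F_x$. In particular $x=s$ if $x$ vanishes on $F_x^\perp$.

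\item[(T2)] \cite[Lemma 1.6]{FR85} If $\|x\|\le1$ and $\Pi_2(e)x=e$, then $\Pi_1(e)x=0$. By taking ultraproducts, $\|\Pi_1(e)x\|\to0$ as $\|\Pi_2(e)x-e\|\to0$, uniformly in $J$, $e$ and $x\in B_J$.

\item[(T3)] Let $\eta$ be smaller than an absolute constant. If $\|\{z,z,z\}-z\|\le\eta$, the subtriple generated by $z$ contains an algebraic tripotent within $K\eta$ of $z$. If $e,e'$ are algebraic tripotents with $\|e-e'\|\le\eta$, then
\[
e'=\exp(D(b,e)-D(e,b))e,\qquad \|b\|\le K\eta,
\]
with $b\in iJ_2(e)_{sa}+J_1(e)$. The first statement comes from the functional calculus. The second is the inverse function theorem for $(b,d)\mapsto\exp(D(b,e)-D(e,b))(e+d)$, where $d\in J_2(e)_{sa}+J_0(e)$.

\item[(T4)] \cite{WY} The ball of a unital $JB^*$-algebra is the closed convex hull of the unitaries $w=\exp(ih)$, $h=h^*$. Consequently $\|x\|=\sup_w\|\re_wx\|$, and $h$ may be restricted to a dense set. Indeed, given a unit functional $f$, choose $w$ with $\re f(w)>1-\ep$. The inequality $\|w+itb\|\le1+t^2\|b\|^2/2$ then gives $|\im f(b)|\le\sqrt{2\ep}\,\|b\|$ for $b$ self-adjoint in the isotope.

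\item[(T5)] \cite[\S5.2]{HOS} Two projections in a $JBW^*$-algebra whose central covers are not orthogonal have non-zero subprojections which are exchanged by a symmetry. If $p,q$ are non-zero, orthogonal and so exchanged, there is a self-adjoint $\sigma\in J_1(p)\cap J_1(q)$ with $\sigma^2=p+q$, and $p,q,\sigma$ span a copy of the symmetric $2\times2$ matrices.
\end{description}

\begin{lemma}\label{move}
Let $u$ be a projection in a $JBW^*$-algebra $J$, and $s$ a non-zero algebraic tripotent in the weak$^*$-closed ideal generated by $u$. There are a non-zero projection $u_0\le u$ and a real analytic path $(k_t)_{t\in\mathbb R}$ of automorphisms, preserving all weak$^*$-closed ideals, with $k_0=I$ and $k_1u_0\le s$.
\end{lemma}
\begin{proof}
We may assume that the ideal is $J$. By (T4) and spectral theory, there are a unitary $w=\exp(ih)$ and a non-zero $p\le w$ with $\Pi_2(p)s$ as close to $p$ as we wish. By (T2) and (T3), $s$ is close to $p+r$ for an algebraic tripotent $r$ orthogonal to $p$. So $\exp(L_1)p\le s$ for an inner derivation $L_1$. With $L_2=iD(h,1)$ we have $w=\exp(L_2)1$, so $\exp(-L_2)p$ is a projection. By (T5) it dominates $\{\sigma,u_0,\sigma\}$ for a symmetry $\sigma$ and a non-zero $u_0\le u$. This last element is $\exp(L_3)u_0$, where $L_3=2\pi iD(p_1,p_1)$ and $p_1=(1+\sigma)/2$. Put $k_t=\exp(tL_1)\exp(tL_2)\exp(tL_3)$.
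\end{proof}

The next lemma is a form of the tangency criterion for the symmetric part of a Banach space \cite{KU,Sta}.

\begin{lemma}\label{field}
Let $\Sigma$ be the set of $a\in U$ for which there is a continuous $2$-homogeneous polynomial $Q:U\to U$ with the following property: for each $x$ in a dense subset of the unit sphere, some $\phi\in U^*$ with $\|\phi\|=\phi(x)=1$ satisfies
\begin{equation}\label{tangent}
\phi(Q(x))=\overline{\phi(a)}.
\end{equation}
Then (\ref{tangent}) holds whenever $\|\phi\|=\|x\|=\phi(x)=1$, and $\Sigma$ is a weak$^*$-closed subspace. If $\Sigma=U$, then $U$ is a $JBW^*$-triple.
\end{lemma}
\begin{proof}
By weak$^*$ compactness, such a $\phi$ exists for every unit vector $x$. Consider a solution of $\dot x=\lambda a-\bar\lambda Q(x)$. Almost everywhere on $\{x\ne0\}$, the function $r=\|x\|$ satisfies $\dot r=(1-r^2)\re\lambda\phi(a)$, where $\phi$ is chosen for $x/r$. So $|\dot r|\le|\lambda|\|a\||1-r^2|$ almost everywhere. Hence the vector field is complete on the open ball, and its flow preserves the sphere. Differentiating $\re\phi(x(t))$ at its maximum gives (\ref{tangent}) for all norming pairs. It follows that $\Sigma$ is a subspace, and that $\|Q\|\le4\|a\|$ by the numerical radius inequality of Harris \cite{Har}.

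If a bounded net in $\Sigma$ converges weak$^*$ to $a$, a pointwise weak$^*$ cluster point of its polynomials satisfies (\ref{tangent}) for all norming pairs with $\phi\in Z$. So $a\in\Sigma$ by the Bishop--Phelps theorem, and $\Sigma$ is weak$^*$-closed by the Krein--\v Smulian theorem. If $\Sigma=U$, the open ball is homogeneous \cite{KU}, so $U$ is a $JB^*$-triple \cite{Kaup}.
\end{proof}

\section{Jordan structure of the faces}\label{s2}

\subsection{A Vidav--Palmer theorem without a product}

For a unit vector $u$ in a complex Banach space $X$, let $S(u)=\{f\in B_{X^*}:f(u)=1\}$, and let $H(u)$ be the set of elements which are real on $S(u)$.

\begin{theorem}\label{VP}
$X$ is isometric to a unital $JB^*$-algebra if and only if it contains a non-empty set $\uu$ of unit vectors such that for every $u\in\uu$:
\begin{description}
\item[(i)] $X=H(u)+iH(u)$;
\item[(ii)] each $h$ in a dense subset of $H(u)$ lies in the range of a linear isometry $\varphi:C(\Omega)\to X$, $\Omega$ compact, which sends $1$ to $u$ and all unimodular functions into $\uu$.
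\end{description}
In this case any $u\in\uu$ may be taken as the unit. The self-adjoint part is then $H(u)$, and the maps $\varphi$ are Jordan $*$-homomorphisms.
\end{theorem}
\begin{proof}
For necessity, take $\uu$ to be the set of all unitaries.

Assume (i) and (ii). Note that $\varphi(\xi)\in H(u)$ exactly when $\xi$ is real. Call such elements \emph{tame}, and for $h=\varphi(\xi)$ write $\exp_u(ih)=\varphi(e^{i\xi})\in\uu$. By density,
\[
\|h\|=\sup_{f\in S(u)}|f(h)|,\qquad\|u+ih\|\le1+\|h\|^2/2\qquad(h\in H(u)).
\]
So $H(u)$ is a complete order unit space, and $x=\re_ux+i\im_ux$ with contractive real linear maps $\re_u,\im_u:X\to H(u)$.

\emph{Step 1. If $u,w\in\uu$ and $d=\|u-w\|\le1/8$, then}
\begin{equation}\label{tan}
\|\re_w(u-w)\|\le2d^2,\qquad\|\im_uh\|\le2d\|h\|\quad(h\in H(w)).
\end{equation}
Suppose $\re f(w)\ge1-\ep$ on $S(u)$. Evaluating $f$ at $w\pm ith$, with $t=\sqrt{2\ep}/\|h\|$, gives
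\begin{equation}\label{root}
\|\im_uh\|\le\sqrt{2\ep}\,\|h\|\qquad(h\in H(w)).
\end{equation}
Write $u=w-a+ib$ with $a,b\in H(w)$. Then $a\ge0$ and $\|a\|,\|b\|\le d$. For $f\in S(u)$ we have $1\le\|w+ib\|-\re f(a)$, so $\re f(a)\le d^2/2$. Also $\|\,\|a\|w-a\|\le\|a\|$, so $\re f(a)\ge-d\|a\|\ge-d^2$. By (\ref{root}) with $\ep=d$, we get $\|a\|\le d^2+\|a\|/2$. This is the first inequality. Interchanging $u$ and $w$ in it allows us to use (\ref{root}) with $\ep=2d^2$, which gives the second.

\emph{Step 2. Squares.} Let $w,w'\in\uu$ be within $\rho\le1/16$ of $u$, and put $d=\|w'-w\|\le2\rho$. Decomposing $w'-w$ relative to $w$ and using (\ref{tan}), we find $\|\re_u(w'-w)\|\le2d^2+2\rho d\le6\rho d$. Hence
\begin{equation}\label{graph}
\|\re_u(w'-w)\|\le10\rho\,\|\im_u(w'-w)\|.
\end{equation}
This remains true for $w,w'$ in the norm closure $\overline\uu$.

For tame $h=\varphi(\xi)$ put $h^2=\varphi(\xi^2)$. Apply (\ref{graph}) to $\exp_u(ith)$ and $\exp_u(itk)$ and let $t\to0$. This gives
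\[
\|h^2-k^2\|\le20\max(\|h\|,\|k\|)\,\|h-k\|.
\]
So $h^2$ is well defined and extends continuously to $H(u)$. The same comparison, with $k$ tame and close to $h$, shows that for $h\in H(u)$ and $w_t\in\overline\uu$,
\begin{equation}\label{second}
w_t=u+ith+o(t)\quad\Longrightarrow\quad\re_uw_t=u-t^2h^2/2+o(t^2).
\end{equation}

\emph{Step 3. The product $k\circ h=[(k+h)^2-(k-h)^2]/4$ is bilinear.} Let $k$ be tame and $w_t=\exp_u(itk)$. For $h\in H(u)$ put $h_t=\re_{w_t}h$. By (\ref{tan}), $h_t=h+O(t)$. Choose $h_t'$, tame relative to $w_t$, within $t^2$ of $h_t$, and let $u_\pm=\exp_{w_t}(\pm ith_t')\in\uu$. Then
\[
u_\pm=u+it(k\pm h)+O(t^2),\qquad u_+-u_-=2ith_t+O(t^3).
\]
Apply $\re_u$ to the second relation and use (\ref{second}). The result is
\[
k\circ h=\lim_{t\to0}t^{-1}\im_u\re_{w_t}h,
\]
which is linear in $h$. By continuity this linearity holds for all $k$, and the product is symmetric.

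Each $\varphi$ is multiplicative on real functions. By density, the product is power associative with identity $u$, and $h^2\ge0$ and $\|h^2\|=\|h\|^2$. For unit vectors $h,k$, the product $k\circ h$ is a difference of two elements between $0$ and $u$, so the norm is submultiplicative. A complete order unit space with a commutative product having these properties is a $JB$-algebra (\cite{IL}, \cite[Theorem 2.49]{AS03}). So $H(u)$ is a $JB$-algebra, for every $u\in\uu$.

\emph{Step 4. The norm.} Fix $u$. By \cite{Wr}, $X$ is a $JB^*$-algebra with self-adjoint part $H(u)$ in an equivalent norm $\|\cdot\|'$. All exponentials $\exp(ih)$ lie in $\overline\uu$, so $\|\cdot\|\le\|\cdot\|'$ by (T4).

Call $w\in\uu$ \emph{coherent} if it is a unitary of this algebra and the $JB$-algebra $H(w)$ is the self-adjoint part of the isotope at $w$. We claim that a unitary $w\in\uu$ is coherent if all unitaries near it lie in $\overline\uu$. Indeed, let $a$ be self-adjoint in the isotope. The exponentials of $ita$ there lie in $\overline\uu$ for small real $t$. This forces $a\in H(w)$, and by (\ref{second}) at $w$ the two squares of $a$ agree. Since both spaces are real forms of $X$, they coincide.

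Every unitary at $\|\cdot\|'$-distance less than $2$ from a coherent $w$ is an exponential in the isotope at $w$, and so lies in $\overline\uu$. Moving along $t\mapsto\exp_u(ith)$, we conclude that $\exp_u(ih)$ is coherent for every tame $h$. The two norms agree on $H(w)$ for coherent $w$. So (T4) gives $\|x\|'=\sup_w\|\re_wx\|\le\|x\|$.
\end{proof}

\subsection{Peirce 2-spaces}

In the rest of this section $Z$ is facially projective and satisfies JP and SP. We do not use CP.

\begin{proposition}\label{local}
For every non-zero tripotent $v$, the space $J=U_2(v)$ is a $JBW^*$-algebra with unit $v$, predual $Z_2(v)$ and normal state space $F_v$. Moreover:
\begin{description}
\item[(a)] the projections of $J$ are the tripotents $e\le v$;
\item[(b)] every unitary $w$ of $J$ is a tripotent, and $P_j(w)=P_j(v)$;
\item[(c)] if $e,e'$ are orthogonal algebraic tripotents of $J$ with unitary sum, then they are orthogonal tripotents, and $P_j(e)$ commutes with $P_l(v)$ and restricts to $\Pi_j(e)$ on $J$. On $U_1(v)$ we have $P_1(e)=P_0(e')=I-P_0(e)$.
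\end{description}
\end{proposition}
\begin{proof}
Let $\uu$ be the set of tripotents $w$ with $P_2(w)=P_2(v)$. If $w=\sum e_j\in\uu$, then $(t_j)\mapsto\sum t_je_j$ is an isometry of $\ell^\infty_n$ into $J$. By Lemma \ref{joint}(b) it takes unimodular vectors into $\uu$. By Lemma \ref{joint}(a), $H(w)=A(w)$, and Theorem \ref{VP} applies. It also shows that tripotents $e\le v$ are projections.

If $p$ is a projection, then $\|2p-v\|\le1$, so $\tau(p)\le v$. The projections $\tau(p)$ and $p$ take the value $1$ at the same normal states, and so are equal. This proves (a).

Let $w$ be unitary. By (P2), $F_w$ is the normal state space of the isotope, so it spans $Z_2(v)$. Hence $F_w^\perp=Z_0(v)$. Since $w$ vanishes there, $w=\tau(w)$. Also $U_0(v)\subset U_0(w)$ by Lemma \ref{basic}(a), so $P_0(w)=P_0(v)$.

Let $p\le w$ and $q=P_2(v)p$. Then $q\in B_U$ equals $1$ on $F_p$, so $q-p\in U_0(p)$. The same reasoning for $w-p$ gives $q-p\in U_0(w-p)$. Thus $q-p\in U_0(w)$. But $P_0(w)=P_0(v)$ annihilates both $p$ and $q$, so $p=q\in J$. By Lemma \ref{joint}(a), $U_2(w)\subset J$, and therefore $P_2(w)=P_2(v)$. This proves (b).

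In (c) we may now assume $e+e'=v$. The projections $P_2(e)|_J$ and $\Pi_2(e)$ have the same range, spanned by the projections below $e$. They also have the same range in the predual, spanned by $F_e$. So they coincide, and likewise for $e'$. The rest is Lemma \ref{joint}(b).
\end{proof}

\subsection{$L$-summands}

The $L$-projections of $Z$ form a complete Boolean algebra \cite{HWW}. For a tripotent $e$, let $c(e)$ be the least $L$-projection $E$ with $Ee=e$, or equivalently with $F_e\subset EZ$. We say that $e\ne0$ is \emph{paired} if there is $\tilde e\perp e$ such that a symmetry of $U_2(e+\tilde e)$ exchanges $e$ and $\tilde e$.

\begin{lemma}\label{centre}
\begin{description}
\item[(a)] An $L$-projection $E$ commutes with every $P_j(v)$, and $Ev$ is a central projection of $U_2(v)$. Tripotents at distance less than $1$ have the same $c$.
\item[(b)] If $v$ is complete, $E\mapsto Ev$ is a bijection onto the central projections of $U_2(v)$.
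\item[(c)] If $e$ is paired, then $c(\tilde e)=c(e)$, and $c(v-e)\ge c(e)$ for every complete $v\ge e$.
\end{description}
\end{lemma}
\begin{proof}
(a) Let $p=\tau(Ev)$ and $p'=\tau(v-Ev)$. Since $(I-E)Z\subset F_p^\perp$, we have $Ep=p$, and similarly $Ep'=0$. So $p\perp p'$, and $F_{p+p'}={\rm co}(F_p\cup F_{p'})=F_v$. Thus $p=Ev$.

Now $P_0(p)$ fixes both $(I-E)Z$ and $(I-E)U$. So $P_j(p)=EP_j(p)=P_j(p)E$ for $j=1,2$, and similarly for $p'$ and $I-E$. Lemma \ref{joint}(b) gives the commutation, and $P_1(p)P_1(p')=0$ gives centrality. The last assertion holds because a tripotent of norm less than $1$ is zero.

(b) If $Ev=0$, then $EU\subset U_0(v)=0$. This gives injectivity. Let $z$ be central. By Lemma \ref{joint}(b), $I-P_0(z)=P_0(v-z)$, which is contractive.

Let $u\perp z$. If $z$ were not central in $U_2(z+u)$, then by (T5) the map deleting the lower right entry would be contractive on symmetric $2\times2$ matrices. It is not: it takes $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, of norm $\sqrt2$, to a matrix of norm $(1+\sqrt5)/2$. Hence $P_1(z)P_1(u)=0$, and so $(I-P_0(z))Z\subset Z_0(u)$. Taking $u=s(P_0(z)f)$ shows that $P_0(z)f$ is orthogonal to $f-P_0(z)f$. So $I-P_0(z)$ is an $L$-projection, and it sends $v$ to $z$.

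(c) The first statement follows from (a). If $E(v-e)=0$, then $E\tilde e\in U_0(v)=0$, so $Ee=0$.
\end{proof}

\section{Rigidity of spectral spaces}\label{s3}

Throughout this section $Z$ is spectral. For a fixed tripotent $e$ and $u\perp e$ we write $x_u=P_2(e+u)x$. We put
\[
T(e)=\bigcup_{u\perp e}Z_2(e+u),
\]
and note that $Z_0(e)\subset T(e)$. A functional in $T(e)$ and the tripotent $e$ belong to a single $JBW^*$-algebra, where they satisfy every Jordan identity. Our task is to carry one such identity to the other functionals.

\subsection{Motion of the Peirce projections}

The following lemma is the key to this section. It draws an exact conclusion from an approximate hypothesis.

\begin{lemma}\label{key}
For each tripotent $e$ there is $\delta(e)\in(0,1/8)$ with the following property. If $h\in Z$ takes the value $\|h\|$ at some $y\in B_U$ with $\|y-P_0(e)y\|<\delta(e)$, then $h\in Z_2(e+u)$, where $u=s(P_0(e)h)$.
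\end{lemma}
\begin{proof}
Put $w=e+u$, $J=U_2(w)$, $x=P_2(w)y$ and $\rho=h-P_2(w)h$. By Lemma \ref{joint}(b), $\rho\in Z_1(w)\cap Z_1(e)$. Write $\delta$ for $\delta(e)$. Then $|\rho(y)|\le\delta\|\rho\|$, so
\[
\re h(x)\ge\|h\|-\delta\|\rho\|.
\]
Also $x$ is within $\delta$ of $x'=P_0(e)x\in J_0(e)$.

In the triple functional calculus of $x$, let $r$, $b$ and $x_1$ correspond to the functions $\chi_{(1/2,1]}$, $t^{-2}\chi_{(1/2,1]}$ and $(2t-1)_+$. Then $x_1\in J_2(r)$, and both $x_1$ and $x_2=2x-x_1$ lie in $B_J$. The element $r=\{x,b,x\}$ is within $8\delta$ of $\{x',b,x'\}\in J_0(e)$. So $\|\{r,r,e\}\|\le8\delta$, and hence $\|e-\Pi_0(r)e\|\le K\delta$.

By (T3) there are an algebraic tripotent $e'\in J_0(r)$ with $\|e'-e\|\le K\delta$ and an automorphism $k$ with $ke=e'$. Put $u'=ku$. Then $e'+u'$ is unitary, and $x_1\in J_0(e')=U_2(u')$. By CP we can choose $\delta$, depending only on $e$, so that $\|P_0(e')-P_0(e)\|\le1/4$.

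Choose $y_1\in B_U$ with $\rho(y_1)=\|\rho\|$, and put $y_2=\frac12P_0(u')P_1(w)y_1\in B_{U_0(u')}$. On $U_1(w)$ we have $P_0(u')=I-P_0(e')$, and $\rho$ annihilates $U_0(e)$. Hence $\re h(y_2)=\re\rho(y_2)\ge\|\rho\|/4$. On the other hand,
\[
\|x+y_2/2\|\le\tfrac12\|x_1+y_2\|+\tfrac12\|x_2\|\le1.
\]
Therefore $\|h\|\ge\|h\|-\delta\|\rho\|+\|\rho\|/8$, and $\rho=0$.
\end{proof}

For $g\in Z_0(e)$ and $a,z\in U_1(e)$, define
\[
\beta_g(a,z)=2g\{a_u,e,z_u\},\qquad u=s(g).
\]
By the Peirce rules, any $u\ge s(g)$ orthogonal to $e$ gives the same value. The form $\beta_g$ is symmetric, separately weak$^*$ continuous, and of norm at most $2\|g\|$. It is not clear that it is linear in $g$.

Let $\ca(e)$ be the set of $a\in U_1(e)$ such that $\beta_g(a,z)$ is linear in $g$ for every $z$. This is a weak$^*$-closed subspace. For $a\in\ca(e)$ define $R_a:U_1(e)\to U_0(e)$ by $g(R_az)=\beta_g(a,z)$. Then $R_a$ is weak$^*$ continuous and linear in $a$, and $\|R_a\|\le2\|a\|$.

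\begin{lemma}\label{formula}
Let $p$ be a tripotent with $\|P_0(p)-P_0(e)\|<\delta(e)$. Suppose that $U_2(p)$ contains $x=e+a+b$, with $a\in U_1(e)$ and $b\in U_0(e)$. Then $a\in\ca(e)$, and $P_0(p)(z+R_az)=0$ for all $z\in U_1(e)$.
\end{lemma}
\begin{proof}
Let $0\ne h\in Z_0(p)$ attain its norm at $y\in B_{U_0(p)}$. Put $g=P_0(e)h$ and $u=s(g)$. By Lemma \ref{key}, $h$ is a normal functional on $J=U_2(e+u)$. It attains its norm at $y_u+\lambda x_u\in B_J$ for all small $\lambda$. By (T1), $x_u\in J_0(s)$, where $s$ is the support of $h$ in $J$. The Peirce rules then give
\[
0=2h\{z_u,e,x_u\}=h(z)+\beta_g(a,z).
\]
Since $\|P_0(p)-P_0(e)\|<1$, the map $h\mapsto g$ is a linear bijection of $Z_0(p)$ onto $Z_0(e)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{analytic}
Let $e\le v$, and let $k_t$ be a real analytic path of automorphisms of $J=U_2(v)$. Then $t\mapsto P_0(k_te)$ is real analytic, and its derivative has norm at most $K\|\dot k_t\|$. Moreover $J_1(e)\subset\ca(e)$.
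\end{lemma}
\begin{proof}
By Proposition \ref{local} it suffices to work near $t=0$, with $k_0=I$. Put $e'=v-e$ and $p_t=k_te$. On $J$ we have $P_0(p_t)=k_tP_0(e)k_t^{-1}$, and on $U_0(v)$ it is the identity. It remains to consider $W=U_1(v)$.

The element $x_t=k_t(P_2(e)k_t|_{U_2(e)})^{-1}e$ lies in $U_2(p_t)$ and satisfies $P_2(e)x_t=e$. Its component $a_t=P_1(e)x_t$ is analytic in $t$, with $a_0=0$ and $\dot a_0=P_1(e)\dot k_0e$. By CP, Lemma \ref{formula} applies for small $t$. Define $a_t'$ and $R'$ in the same way for $e'$, and consider on $W$ the operator
\[
G_t=I+P_1(v)\bigl(R_{a_t}P_1(e)+R'_{a_t'}P_1(e')\bigr).
\]
Recall that $P_1(v)$ commutes with $P_0(p_t)$, and that $P_0(k_te')=I-P_0(p_t)$ on $W$. Lemma \ref{formula} shows that $G_t$ maps $P_1(e)W$ into the kernel of $P_0(p_t)$, and maps $P_1(e')W=P_0(e)W$ into its range. Hence
\begin{equation}\label{conj}
P_0(p_t)|_W=G_tP_0(e)G_t^{-1},
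\end{equation}
which gives analyticity and the bound. Finally, for $a\in J_1(e)$ the path $k_t=\exp 2t(D(a,e)-D(e,a))$ has $\dot a_0=a$. So $a\in\ca(e)$.
\end{proof}

By Lemma \ref{analytic} and (T3), the tripotent $e'$ in the proof of Lemma \ref{key} satisfies $\|P_0(e')-P_0(e)\|\le K\|e'-e\|$. \emph{We may therefore take $\delta(e)$ to be an absolute constant $\delta$}, and we do so from now on.

\subsection{The quadratic map of a paired tripotent}

\begin{lemma}\label{span}
Let $e$ be paired. Then $\|x\|\le6\sup_{u\perp e}\|x_u\|$ for all $x\in U$. A functional in $Z$ which vanishes on every $U_2(e+u)$ is zero.
\end{lemma}
\begin{proof}
Let $v=e+\tilde e$ and $W=U_1(v)$, and take $\sigma$ as in (T5). With $k_t=\exp2t(D(\sigma,e)-D(e,\sigma))$ we have
\[
p_t=k_te=e\cos^2t+\sigma\cos t\sin t+\tilde e\sin^2t,\qquad p_{\pi/2+t}=k_t\tilde e.
\]
In the notation of the preceding proof, $a_t=\sigma\tan t$ and $a_t'=-\sigma\tan t$. Put
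\[
r=P_1(v)R_\sigma:P_1(e)W\to P_0(e)W,\qquad r'=P_1(v)R'_\sigma:P_0(e)W\to P_1(e)W.
\]
For $z\in P_1(e)W$ and small $t$,
\[
P_0(p_t)(z\cos t+rz\sin t)=0.
\]
By Lemma \ref{analytic} this holds for all $t$. By (\ref{conj}) for $\tilde e$, the kernel of $P_0(p_{\pi/2+t})$ in $W$ is $\{y-r'y\tan t:y\in P_0(e)W\}$ for small $t$. Comparing the two statements gives $r'r=I$.

If instead $z\in U_1(e)\cap U_2(v)$, then for small $t\ne0$ the element $P_1(v)R_\sigma z$ lies in $U_0(e)\cap\ker P_0(p_t)=0$.

Now let $\gamma\in P_1(e)P_1(v)Z$, and define $g\in Z_0(e)$ by $g(y)=\gamma(r'P_1(v)P_0(e)y)$. By the preceding two paragraphs, $\gamma(x)=\beta_g(\sigma,P_1(e)x)$ for all $x$. So $\gamma\in Z_2(e+s(g))$. Consequently the three terms in
\[
f=P_0(e)f+(I-P_0(e))P_2(v)f+P_1(e)P_1(v)f
\]
all belong to $T(e)$. Each has norm at most $2\|f\|$, and the inequality follows.

If $f$ vanishes on every $U_2(e+u)$, then $P_2(e+u)f=0$ for all $u$, so the first two terms are zero. Then $f\in T(e)$, and hence $f=0$.
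\end{proof}

\begin{proposition}\label{quad}
If $e$ is paired, there is a continuous $2$-homogeneous polynomial $Q_e:U\to U$ such that $Q_e(x)_u=\{x_u,e,x_u\}$ for all $u\perp e$.
\end{proposition}
\begin{proof}
We show that for $x,y\in U$ there is $m\in U$ with $m_u=\{x_u,e,y_u\}$ for all $u$. By Lemma \ref{span}, $m$ is then unique, bilinear in $(x,y)$, and of norm at most $6\|x\|\|y\|$.

We may assume that $x$ and $y$ lie in Peirce spaces of $e$. If either lies in $U_0(e)$, take $m=0$. If both lie in $U_2(e)$, take $m=\{x,e,y\}$.

If $x=\sum t_je_j$ is $e$-simple and $y\in U_1(e)$, take $m=\frac12\sum t_jP_1(e_j)y$. For general $x\in A(e)$, approximate by simple elements. The corresponding elements $m$ form a Cauchy sequence by Lemma \ref{span}. This covers all $x\in U_2(e)$ by linearity.

Finally, by Lemmas \ref{analytic} and \ref{span}, $\ca(e)$ is weak$^*$ dense in $U_1(e)$, and so equals it. For $x,y\in U_1(e)$ take $m=\frac12R_xy$. Then $m_u$ and $\{x_u,e,y_u\}$ lie in $U_2(u)$ and agree on $F_u$.
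\end{proof}

\subsection{Analytic continuation}

Fix a paired tripotent $e$. Call a unit vector $f\in Z$ \emph{good} if
\[
f(Q_e(x))=\overline{f(e)}\quad\text{for all }x\in B_U\text{ with }f(x)=1.
\]
By (T1) and Proposition \ref{quad}, every unit vector in $T(e)$ is good. Let $\cg$ be the set of paired tripotents $p$ such that every unit vector in $T(p)\cap c(p)Z$ is good. Thus $e\in\cg$.

\begin{lemma}\label{step}
Let $p\in\cg$, and let $u$ be paired, with $c(u)\le c(p)$ and $\|u-P_0(p)u\|<\delta$. Then $u\in\cg$.
\end{lemma}
\begin{proof}
Let $f\in T(u)\cap c(u)Z$ be a unit vector, and let $x\in B_U$ satisfy $f(x)=1$. Choose a complete $w\ge u$ with $f\in Z_2(w)$, and let $s$ be the support of $f$ in $J=U_2(w)$. By Lemma \ref{centre}(b), $s$ lies in the weak$^*$-closed ideal generated by $u$. By (T1), $x$ equals $1$ on $F_s$, the normal state space of $J_2(s)$.

On $F_s$ consider the function
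\[
\Delta(f')=f'(Q_e(x))-\overline{f'(e)},
\]
which is given by an element of $J_2(s)$. Suppose that $\Delta(f)\ne0$. Then there is a non-zero spectral projection $s_0\le s$ of the real or imaginary part of this element such that $\Delta$ has no zero on $F_{s_0}$. Apply Lemma \ref{move} to $u$ and $s_0$, obtaining $u_0$ and $k_t$. Choose $f_0\in F_{u_0}$ and put
\[
u_t=k_tu_0,\qquad f_t=f_0\circ k_t^{-1}\circ P_2(w)\in F_{u_t},\qquad x_t=u_t+P_0(u_t)x\in B_U.
\]
By Lemma \ref{analytic}, $\psi(t)=f_t(Q_e(x_t))-\overline{f_t(e)}$ is real analytic on $\mathbb R$.

The functional $f_t$ lies in $c(p)Z$ and attains its norm at $k_tu$. For small $t$ we have $\|k_tu-P_0(p)k_tu\|<\delta$, so $f_t\in T(p)$ by Lemma \ref{key}. Hence $f_t$ is good and $\psi(t)=0$. It follows that $\psi\equiv0$. But $u_1\le s_0$, so $x_1=x$ and $\psi(1)=\Delta(f_1)\ne0$. This contradiction shows that $f$ is good.
\end{proof}

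\begin{lemma}\label{walk}
Let $q\in\cg$ and let $w\ge q$ be complete. Every non-zero algebraic tripotent $s\in c(q)U_2(w)$ dominates a member of $\cg$.
\end{lemma}
\begin{proof}
Lemma \ref{move} gives a non-zero $q_0\le q$ and a path $k_t$ with $k_1q_0\le s$. By Lemma \ref{centre}(c) and (T5), we may shrink $q_0$ so that it is exchanged by a symmetry with some $u_0\le w-q$. For each $t$, the tripotents $k_tq_0$ and $k_tu_0$ are paired with each other, and by Lemma \ref{centre} they all have the same $c$.

Since $u_0\in U_0(q)$, Lemma \ref{step} gives $u_0\in\cg$. If $k_tu_0\in\cg$ and $\|k_{t'}-k_t\|<\delta/2$, the same lemma gives first $k_{t'}q_0\in\cg$ and then $k_{t'}u_0\in\cg$. In finitely many steps we reach $k_1q_0\in\cg$.
\end{proof}

\begin{proposition}\label{insigma}
Every paired tripotent $e$ belongs to the set $\Sigma$ of Lemma \ref{field}.
\end{proposition}
\begin{proof}
It suffices to approximate each unit vector $x\in U$ by unit vectors at which a good functional takes the value $1$. The unit vectors of $(I-c(e))Z\subset Z_0(e)$ are good. So if $\|(I-c(e))x\|=1$, we need only apply the Bishop--Phelps theorem in that summand. Assume then that $\|c(e)x\|=1$.

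For a non-zero $L$-projection $E\le c(e)$ put
\[
m(E)=\sup\{\|c(q)P_2(w)x\|:q\in\cg,\ c(q)\le E,\ w\ge q\text{ complete}\}.
\]
The set is not empty, since Lemma \ref{step} gives $\tilde e\in\cg$ and then $Ee\in\cg$. We claim that for every $\eta>0$ there is $p\in\cg$ with $c(p)\le E$ and
\begin{equation}\label{claim}
\|P_2(p)x-m(E)p\|+\|P_1(p)x\|<\eta,\qquad\|c(p)P_0(p)x\|\le m(E).
\end{equation}
The second inequality holds for every $p\in\cg$ with $c(p)\le E$, because $Z_0(p)\subset T(p)$. If $m(E)=0$, the first follows from Lemma \ref{span}.

Otherwise let $0<\ep<m(E)$, and choose $q,w$ so that $y=c(q)P_2(w)x$ has norm greater than $m(E)-\ep$. By Lemma \ref{walk}, the spectral tripotent of $y$ for the interval $(m(E)-\ep,m(E)]$ dominates some $p\in\cg$. Then $\|P_2(p)x-m(E)p\|\le\ep$. For every complete $v\ge p$ we have $\|c(p)P_2(v)x\|\le m(E)$. So by (T2), $P_2(v)P_1(p)x$ tends to $0$ with $\ep$, uniformly in $p$ and $v$. Lemma \ref{span}, applied to $p$, now proves the claim.

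Put $m=m(c(e))$. By (\ref{claim}), every non-zero $E\le c(e)$ dominates a non-zero $L$-projection $E'$ with $\|E'x\|\le m+\eta$. A maximal orthogonal family of such $E'$ has supremum $c(e)$. Hence $1=\|c(e)x\|\le m+\eta$, and so $m=1$.

Finally, apply (\ref{claim}) with $E=c(e)$. The unit vector $p+P_0(p)x$ is within $\eta$ of $x$. It equals $1$ on $F_p$, and $F_p$ consists of good functionals.
\end{proof}

\subsection{The structure theorem}

A space is \emph{irreducible} if it has no non-trivial $L$-projection.

\begin{theorem}\label{main}
Let $Z$ be spectral. Then $Z=Z_J\oplus^{\ell^1}Z_{ab}$, where $Z_J$ is the predual of a $JBW^*$-triple and every norm exposed face of the ball of $Z_{ab}$ is a simplex, namely the normal state space of a commutative von Neumann algebra. Every irreducible $L$-summand of $Z_{ab}$ is smooth and strictly convex.

Consequently the irreducible spectral spaces are exactly the preduals of $JBW^*$-triple factors and the smooth strictly convex spaces.
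\end{theorem}
\begin{proof}
Let $c$ be the supremum of the $c(e)$ over all paired $e$. Put $Z_J=cZ$ and $Z_{ab}=(I-c)Z$.

Suppose that $f\in Z_J$ vanishes on all paired tripotents, and let $e$ be paired. Then $c(e)f$ also vanishes on them. Let $v\ge e$ be complete. By Lemma \ref{centre} and two applications of (T5), every non-zero projection of $c(e)U_2(v)$ dominates the image, under an automorphism, of a projection below $e$ which is exchanged with one below $v-e$. Such an image is paired. So every projection of $c(e)U_2(v)$ is an orthogonal sum of paired ones. By normality, $c(e)f$ vanishes on $U_2(v)$. By Lemma \ref{span}, $c(e)f=0$. Hence $f=0$.

Thus the paired tripotents span a weak$^*$ dense subspace of $cU$. By Proposition \ref{insigma} and Lemma \ref{field}, $cU\subset\Sigma$. Replacing each polynomial $Q$ by $cQ$, and applying Lemma \ref{field} to $cU$, shows that $cU$ is a $JBW^*$-triple.

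There are no paired tripotents in $(I-c)U$. By (T5), for each tripotent $v$ in this summand all projections of $U_2(v)$ are central, so $U_2(v)$ is a commutative von Neumann algebra. Let $E\le I-c$ be a minimal $L$-projection. By Lemma \ref{centre}(b), $U_2(Ev)$ is one-dimensional for every complete $v$. Hence every norm exposed face of the ball of $EZ$ is a point, and $EZ$ is strictly convex. Such a point has no non-zero orthogonal element in $EZ$, so $EZ$ is smooth by Lemma \ref{basic}(a).

The spaces in the last statement were seen to be spectral after Definition \ref{def:spec}.
\end{proof}

\section{Characterizations of $JB^*$-triples}\label{s4}

\subsection{Redundancy of axioms}

\begin{proposition}\label{auto}
Let $Z$ be facially projective and satisfy JP and SP. Then CP holds in each of the following cases:
\begin{description}
\item[(a)] $Z$ is finite dimensional;
\item[(b)] no algebra $U_2(v)$, with $v$ complete, has a summand of type $I_2$.
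\end{description}
\end{proposition}
\begin{proof}
Let $e\le v$, $u=v-e$, $J=U_2(v)$ and $W=U_1(v)$. We first note that if automorphisms $k_n$ of $J$ converge to $I$ in norm, then $P_0(k_ne)\to P_0(e)$ in the weak$^*$ operator topology. This needs checking only on $W$. There $y=P_0(k_ne)y+P_0(k_nu)y$, and by Lemma \ref{basic}(a) the cluster points of the two terms lie in $U_0(e)$ and $U_0(u)$. The assertion follows, since $W=P_0(e)W\oplus P_0(u)W$.

By (T1) and (T3), a tripotent $e'\in J$ near $e$ has the form $\exp(L)e$, where $L=D(b,e)-D(e,b)$ and $\|b\|\le K\|e'-e\|$.

(a) By the first paragraph, the rank of $P_0(\exp(tL)e)$ is constant in $t$. So if $e_n\to e$ as in CP, any cluster point $P$ of the $P_0(e_n)$ is a contractive projection on $U$ of the same rank as $P_0(e)$. By Lemma \ref{basic}(a) its range is contained in $U_0(e)$, and so equals it. For $g\in Z_0(e)$, (P2) gives $g\circ P=g$. Hence $P=P_0(e)P=P_0(e)$.

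(b) We may take $v$ complete. The map $p\mapsto P_1(p)|_W$ is a finitely additive measure on the projections of $J$, bounded by $1$. By the Mackey--Gleason theorem for $JBW^*$-algebras without $I_2$ summand \cite{EPV}, it extends to a bounded linear map, whose norm on the self-adjoint part is at most $2$. The same is true in every isotope. Hence $\|P_0(p)-P_0(q)\|\le K\|p-q\|$ whenever $p$ and $q$ are dominated by a common unitary of $J$.

Write $b=b_0+b_1+b_2$, with $b_0\in iA(e)$, with $b_1\in J_1(e)$ self-adjoint, and with $b_2\in J_1(e)$ skew-adjoint. Write $L=L_0+L_1+L_2$ accordingly. Then $L_0$ preserves $J_2(e)$, while $L_1(e+u)=0$ and $L_2(e-u)=0$. So for any automorphism $k$,
\[
\|P_0(k\exp(L_j/n)e)-P_0(ke)\|\le K\|b\|/n\qquad(j=0,1,2).
\]
The products $k_n=(\exp(L_0/n)\exp(L_1/n)\exp(L_2/n))^n$ therefore satisfy $\|P_0(k_ne)-P_0(e)\|\le K\|b\|$, and they converge to $\exp L$. By the first paragraph, $\|P_0(e')-P_0(e)\|\le K\|e'-e\|$.
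\end{proof}

As in \cite{NR}, $Z$ is \emph{locally base normed} if, for every norm exposed face $F$, each $f$ in the real span of $F$ is a difference $g-h$ of elements of the cone generated by $F$, with $\|f\|=\|g\|+\|h\|$.

\begin{corollary}\label{fd}
A finite dimensional complex normed space is facially projective, locally base normed and satisfies JP if and only if it is an $\ell^1$-sum of preduals of Cartan factors and smooth strictly convex spaces.
\end{corollary}
\begin{proof}
The three properties hold for the listed spaces and pass to $\ell^1$-sums. For the converse, by Proposition \ref{auto} and Theorem \ref{main} it suffices to prove SP. We use induction on the dimension of $F_v$.

Let $a$ be a non-constant real affine function on $F_v$, normalized to have range $[0,1]$. Since $Z$ is locally base normed, $2a-1$ extends to a real functional of norm one on the real span of $F_v$. By the Hahn--Banach theorem it is the restriction of $\re x$ for some $x\in B_U$. Then $y=(v+x)/2$ has $\re y=a$ on $F_v$, and $e=\tau(y)$ is non-zero with $e\le v$. Write $y=e+y_0$. By induction, $\re y_0$ agrees on $F_{v-e}$ with a real $(v-e)$-simple element $b$. By Lemma \ref{basic}(b), $a=e+b$ on $F_v$.
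\end{proof}

\subsection{The dual ball of a $JB^*$-triple}

It remains to express that the functional calculus of $X^{**}$ does not lead out of $X$.

\begin{definition}
Let $X^*$ be facially projective. We say that $X$ \emph{admits cubes} if for each $x\in X$ and $\ep>0$ there are $y\in X$, mutually orthogonal tripotents $e_1,\dots,e_n\in X^{**}$ and numbers $0\le t_j\le\|x\|$ with
\[
\Bigl\|x-\sum t_je_j\Bigr\|<\ep,\qquad\Bigl\|y-\sum t_j^3e_j\Bigr\|<\ep.
\]
\end{definition}

This is the part of the strong spectrality of \cite{NR} which is used there in passing from the atomic part to $X$. The end of the next proof follows that paper.

\begin{theorem}\label{dual}
A complex Banach space $X$ is isometric to a $JB^*$-triple if and only if $X^*$ is spectral, $X$ admits cubes, and every strictly convex $L$-summand of $X^*$ is a Hilbert space.
\end{theorem}
\begin{proof}
If $X$ is a $JB^*$-triple, then $X^{**}$ is a $JBW^*$-triple. So $X^*$ is spectral, and $X$ admits cubes by the spectral theorem. A strictly convex $L$-summand of $X^*$ is the predual of a triple of rank one, and so is a Hilbert space.

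Conversely, apply Theorem \ref{main} to $Z=X^*$. An extreme point $f$ of $B_Z$ lies in $Z_J$ or in $Z_{ab}$. In the second case $f$ is a faithful pure state of the commutative algebra $U_2(s(f))$, which is therefore one-dimensional. By Lemma \ref{centre}(b), $c(s(f))$ is a minimal $L$-projection. Its range is strictly convex, and hence is a Hilbert space.

Let $E$ be the supremum of these minimal $L$-projections and the projection onto $Z_J$. Then $EX^{**}$ is an $\ell^\infty$-sum of $Z_J^*$ and Hilbert spaces, so it is a $JBW^*$-triple. Since $EZ$ contains every extreme point of $B_Z$, the Krein--Milman theorem shows that $E$ is isometric on $X$.

By Lemma \ref{centre}(a), (T1) and (T2), $E$ takes orthogonal tripotents to orthogonal algebraic tripotents. So for $x,y,\ep$ as in the definition,
\[
\|\{Ex,Ex,Ex\}-Ey\|\le(3\|x\|^2+1)\ep.
\]
Thus the closed subspace $EX$ is closed under cubes. By polarization it is a subtriple.
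\end{proof}

\end{document}
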